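# The Lamperti representation without regularity assumptions: all self-similar transition functions on the real line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all families of Markov kernels on the real line that satisfy the Chapman–Kolmogorov equation and the scaling property. No path regularity, strong Markov property or Feller property is assumed. Apart from three degenerate types, which we describe, every such family belongs to a càdlàg process that is a time-changed Lamperti–Kiu process until it hits zero. We extend this representation to all times and to the starting point zero. The origin splits into a trap and at most two points or circles of boundary states, each with explicit parameters. The automatic regularity fails in dimension two.

**Keywords:** entrance laws; Lamperti representation; Ray compactification; recurrent extensions; self-similar Markov processes.

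## 1. Introduction

A Markov process is self-similar when a dilation of space has the same effect on its law as a linear change of time. This is a property of the transition function alone.

**Definition 1.** Let $\alpha>0$. A *self-similar transition function* is a family $(P_t)_{t>0}$ of Markov kernels on the Borel sets of $\mathbb R$ such that, for all $s,t,c>0$,
$$P_tP_s=P_{t+s},\qquad P_{c^\alpha t}(cx,cA)=P_t(x,A).\tag{1}$$
It is *normal* if $P_t(x,\cdot)\to\delta_x$ weakly as $t\downarrow0$, for every $x\neq0$.

Lamperti [19] represented positive self-similar Markov processes as time-changed exponentials of Lévy processes. Kiu [16] removed the scaling by a time change in $\mathbb R^d$, and Chybiryakov [10] described the resulting process in the symmetric real case. Chaumont, Pantí and Rivero [8, Theorem 6] obtained the explicit representation on $\mathbb R$, for processes that change sign almost surely. It was recast in terms of Markov additive processes in [17], and extended to $\mathbb R^d$ in [1] and to normed spaces in [22]. These theorems start from a regular strong Markov process and describe it until its first hitting time $T$ of zero.

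The behaviour at zero has been studied separately. Recurrent extensions were treated by Vuolle-Apiala [23], Fitzsimmons [13] and Rivero [21] on the half-line, and by Pantí, Pardo and Rivero [20] on the line. Entrance from zero was treated in [4, 6, 7] on the half-line, by Dereich, Döring and Kyprianou [11] on the line, and in [18] in higher dimensions. In these works zero is a single state, and the entrance results exclude lattice processes.

In this paper we find all solutions of (1). A normal solution automatically has a càdlàg realization, which is strong Markov away from zero and has the representation of [8] up to time $T$. The strong Markov property can fail at zero, because the process may remember a side, or a phase on a lattice. We show that it can remember nothing else, and we list all possible behaviours at zero. The solutions that are not normal are trivial or come from normal solutions on a half-line.

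The new step is to identify the Ray boundary at zero by means of the Choquet–Deny theorem. To construct processes issued from the boundary we adapt two known ideas: excessive measures and time reversal, following Fitzsimmons [13], and stationary overshoots, following [6, 7, 11].

Section 2 contains the definitions and results, Section 3 the proofs, and Section 4 some examples.

## 2. Preliminaries and main results

### 2.1. Lamperti–Kiu processes

Put $\mathbb R^*=\mathbb R\setminus\{0\}$. We identify a sign $j\in\{+,-\}$ with the point $\pm1$, and write $\mathbb R_j$ for the open half-line containing it. The scaling of a path is $\mathsf D_c\omega=(c\,\omega(c^{-\alpha}t))_{t\ge0}$.

For each sign $j$, take a Lévy process $\xi^j$, rates $q^j,k^j\ge0$ and a real random variable $\Delta^j$. The associated *Lamperti–Kiu process* $Y$ moves from $y\in\mathbb R_j$ along $ye^{\xi^j_u}$. At rate $q^j$ its value is multiplied by $-e^{\Delta^j}$, and at rate $k^j$ it is killed, that is, sent to $0$ for ever. These ingredients are independent and are renewed after each change of sign. Let
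$$T=\int_0^\infty|Y_u|^\alpha\,du,\qquad X^0_t=Y_{\tau(t)}\mathbf 1_{\{t<T\}},$$
where $\tau$ is the inverse of $u\mapsto\int_0^u|Y_v|^\alpha dv$. We use the following known result; see [8, Section 2], and [11, Section 1.2] or [1, Section 2] for the formulation with killing.

**(LK)** *The processes $X^0$ are exactly the self-similar Hunt processes on $\mathbb R$ that are absorbed at $0$.*

For $\beta>0$ define the matrices $M_u(\beta)_{ij}=\mathbb E_i[|Y_u|^\beta;\,Y_u\in\mathbb R_j]$ and
$$\Psi(\beta)_{jj}=\log\mathbb E e^{\beta\xi^j_1}-q^j-k^j,\qquad \Psi(\beta)_{j,-j}=q^j\,\mathbb E e^{\beta\Delta^j}.$$
On a set of signs that $Y$ leaves only by killing, $M_u(\beta)$ is finite if and only if $\Psi(\beta)$ is, and then $M_u(\beta)=e^{u\Psi(\beta)}$.

Whenever $|Y|\ge\varepsilon$, the probability that $|Y|$ stays above $\varepsilon/2$ for a fixed short time is bounded below. Hence, for $s>0$, almost surely
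$$\int_0^\infty|Y_u|^s\,du<\infty\ \Longrightarrow\ Y_u\to0.\tag{2}$$

### 2.2. Ways of leaving the origin

**Definition 2.** Let $G$ be $(0,\infty)$ or $\{r^n:n\in\mathbb Z\}$ with $r>1$, and let $J$ be a nonempty set of signs. A *cell* is a set $\Lambda=\bigcup_{j\in J}a_jG$, with $a_j\in\mathbb R_j$, such that $Y$ started in $\Lambda$ stays in $\Lambda\cup\{0\}$. Its Haar measure $\lambda$ is $dx/|x|$ if $G=(0,\infty)$, and counting measure otherwise.

**Definition 3.** A *gate* for $Y$ is an object of one of two kinds.

**(R)** A *recurrent gate* is a triple $b=(\Lambda,\beta,m)$. Here $\Lambda$ is a cell from which $T<\infty$ a.s., $0<\beta<\alpha$, and $m=(m_j)_{j\in J}$ is a positive row vector, taken up to a constant factor. We require that $\Psi(\beta)$ be finite on $J\times J$ and that $m\Psi(\beta)\le0$ there.

**(E)** An *entrance gate* is a cell $b=\Lambda$ with the following properties. First, $k^j=0$ for $j\in J$, and $q^+,q^->0$ if $J=\{+,-\}$. Sample $Y$ at the points of an independent Poisson process of rate one. The logarithms of the moduli of the samples in $\mathbb R_j$ form a random walk $S^j$. For $j=\max J$ we require:

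- **(E1)** the closed group generated by the steps of $S^j$ is $\log G$;
- **(E2)** the first strict ascending ladder height $H$ of $S^j$ is a.s. finite and has finite mean.

A dilation acts on a gate by dilating its cell. Each gate defines a process issued from zero.

**Proposition 4.**

(i) *Let $b$ be a recurrent gate. There is a unique measure $\mathbf n$ on excursions from $0$ that is Markov with the semigroup of $X^0$ and has occupation measure*
$$\mu(dx)=m_{\operatorname{sgn}x}\,|x|^{\alpha-\beta}\lambda(dx).\tag{3}$$
*It is infinite, and $\mathbf n(\zeta\wedge1)<\infty$, where $\zeta$ is the lifetime. We denote by $\mathbb P_b$ the law of the concatenation of a Poisson point process of excursions with intensity $\mathbf n$.*

(ii) *Let $b$ be an entrance gate. There is a unique law $\mathbb P_b$ of a càdlàg process with the following properties: $X_0=0$; for $t>0$ it lies in $\Lambda$ and is Markov with the semigroup of $X^0$; and it is invariant under $\mathsf D_c$ for $c\in G$.*

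*In both cases $\mathsf D_c$ maps $\mathbb P_b$ to $\mathbb P_{cb}$, and $\mathbb P_b(X_t=0)=0$ for every $t>0$.*

We also introduce a *trap* $\dagger$, fixed by dilations, with $\mathbb P_\dagger(X\equiv0)=1$.

### 2.3. The representation

**Definition 5.** A *system* consists of the following data.

1. A Lamperti–Kiu process $Y$.
2. A possibly empty family $\mathcal B$ of gates, closed under dilations, whose cells are pairwise disjoint. Thus $\mathcal B$ is a union of at most two points or circles, and its cells cover zero, one or two half-lines.
3. If exactly one half-line is covered and $\mathbb R_j$ is the other, a probability $\rho$ on $\mathcal B\cup\{\dagger\}$. When $q^j=k^j=0$, it must be a.s. invariant under dilation by $e^{\xi^j_u}$, for every $u$.
4. A dilation-invariant probability $\rho_0$ on $\mathcal B\cup\{\dagger\}$.

The *process of the system* started from $0$ has law $\int\rho_0(db)\,\mathbb P_b$. Started from $x\ne0$, it follows $X^0$ until $T$. If $T<\infty$, it then continues with law $\mathbb P_B$, where $B$ is chosen as follows.

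- If $\mathcal B$ is empty, then $B=\dagger$.
- If $X^0$ has visited the cell of a gate in $\mathcal B$, then $B$ is that gate.
- Otherwise $X^0$ has stayed in the uncovered half-line $\mathbb R_j$. Take an independent $W$ with law $\rho$. Put $B=|X^0_{T-}|\,W$ if $k^j>0$, and $B=|x|\,W$ if $k^j=0$.

The system is *admissible* if two conditions hold.

- **(A1)** If $\rho_0(\{\dagger\})>0$, or if $\mathbb P_x(T<\infty,B=\dagger)>0$ for some $x\ne0$, then $\rho_0=\delta_\dagger$.
- **(A2)** If $x\neq0$ and $T$ is $\mathbb P_x$-a.s. a finite constant, then $B$ has law $\rho_0$ under $\mathbb P_x$.

The following is our main result.

**Theorem 6.** *Let $(P_t)$ be a normal self-similar transition function.*

(i) *It is the transition function of a càdlàg Markov process $X$, which has the strong Markov property at every stopping time $\sigma$ on $\{X_\sigma\neq0\}$. The process $X$ stopped at its first hitting time of $0$ is the time change $X^0$ of a Lamperti–Kiu process.*

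(ii) *The process $X$ is the process of an admissible system.*

(iii) *Conversely, the process of every admissible system is Markov, and its transition function is normal and self-similar.*

The next theorem removes the remaining hypothesis. Transition functions on $[0,\infty)$ are covered by Theorem 6, on making every negative point absorbing.

**Theorem 7.** *Let $(P_t)$ be a self-similar transition function that is not normal. After possibly replacing $x$ by $-x$, one of the following holds, where $(\widetilde P_t)$ is a normal self-similar transition function on $[0,\infty)$.*

(a) *$P_t(x,\cdot)=\delta_0$ for all $x$ and $t$.*

(b) *$P_t(x,\cdot)=\widetilde P_t(x,\cdot)$ for $x\ge0$, and $P_t(-1,\cdot)=\eta_t$, where the $\eta_t$ are probabilities on $[0,\infty)$ with $\eta_t\widetilde P_s=\eta_{t+s}$.*

(c) *There are $a>0$ and $p\in(0,1)$ such that, with $L(y,\cdot)=p\delta_y+(1-p)\delta_{-ay}$,*
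$$P_t(y,\cdot)=P_t(-ay,\cdot)=\widetilde P_tL(y,\cdot),\qquad y\ge0.$$

*Conversely, each of these prescriptions, extended by scaling, satisfies (1).*

**Remark 8.** Suppose that $(P_t)$ is normal, that $q^+,q^->0$, and that $\mathbb R^*$ is the only cell. Then $\mathcal B$ has at most one element. So $X$ is $X^0$, or $X^0$ together with an entrance law as in [11], or a recurrent extension as in [20]. The only other possibility is to take such an extension and redefine the starting point $0$ as a trap. Outside that last case, the strong Markov property is automatic.

## 3. Proofs

The map $x\mapsto\operatorname{sgn}(x)|x|^\alpha$ reduces everything to $\alpha=1$, which we assume throughout this section. We often use the following *scaling principle*. If a law is invariant under $\mathsf D_c$ for some $c\ne1$, and a nonnegative functional satisfies $\sigma\circ\mathsf D_c=c\sigma$, then $\sigma\in\{0,\infty\}$ a.s.

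### 3.1. Proof of Proposition 4

*Recurrent gates.* Let $Q_u$ be the semigroup of $Y$ on $\mathbb R^*$, and put $\nu(dx)=|x|^{-1}\mu(dx)$. A change of variables gives
$$\nu Q_u(dy)=(mM_u(\beta))_{\operatorname{sgn}y}\,|y|^{-\beta}\lambda(dy).$$
Since $e^{u\Psi(\beta)}$ has nonnegative entries,
$$\nu Q_u\le\nu\ \text{ for all }u\quad\Longleftrightarrow\quad \Psi(\beta)\text{ is finite on }J\times J\text{ and }m\Psi(\beta)\le0.\tag{4}$$
Hence the kernels
$$\widehat Q_uf(y)=\sum_{i\in J}\frac{m_i}{m_j}\,\mathbb E_i\Big[|Y_u|^\beta f\big(i|y|/|Y_u|\big);\,Y_u\in\mathbb R_j\Big],\qquad y\in\mathbb R_j,\ j\in J,$$
are sub-Markovian. They are dual to $Q_u$ with respect to $\nu$, commute with dilations, and are continuous at $u=0$. They therefore form the semigroup of a Lamperti–Kiu process $\widehat Y$.

We claim that $\widehat I=\int_0^\infty|\widehat Y_u|\,du<\infty$ a.s. By (2), $Y_u\to0$ from $\Lambda$, and $M_u(\beta)$ is bounded on $J\times J$ because $mM_u(\beta)\le m$. Uniform integrability gives $M_u(\beta/2)\to0$, and the semigroup property makes the convergence exponential. Since
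$$\widehat{\mathbb E}_j|\widehat Y_u|^{\beta/2}=\sum_{i\in J}\frac{m_i}{m_j}M_u(\beta/2)_{ij},$$
we get $\int|\widehat Y_u|^{\beta/2}du<\infty$. By (2) the path of $\widehat Y$ is bounded, and the claim follows because $\beta/2<1$.

The resolvent of $X^0$ on $\mathbb R^*$ is
$$U^0_qf(x)=\mathbb E_x\int_0^\infty e^{-q\int_0^u|Y_v|dv}\,|Y_u|f(Y_u)\,du.$$
Reversing time on $[0,u]$ under $\nu$ gives
$$q\,\mu U_q^0(dy)=\widehat{\mathbb E}_y\big[1-e^{-q\widehat I}\big]\,\mu(dy).$$
So $q\mu U^0_q\le\mu$, and $q\mu U_q^0\downarrow0$ as $q\downarrow0$. That is, $\mu$ is purely excessive. A purely excessive measure of a Borel right process equals $\int_0^\infty\eta_t\,dt$ for a unique entrance law $(\eta_t)$ [15, Theorem 5.25]. Let $\mathbf n$ be the Markov measure with this entrance law. By uniqueness, $\mathsf D_c$ maps $\mathbf n$ to $c^\beta\mathbf n$ for $c\in G$. In particular $\mathbf n$ is infinite.

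From any point with $|x|\ge1$, the expected time spent by $Y$ in $\{|y|>1/2\}$ is at least some $\delta>0$. The strong Markov property gives
$$\delta\,\mathbf n(\sup|X|>1)\le\nu(|y|>1/2)<\infty,$$
since $\beta>0$. Since $\beta<1$,
$$\mathbf n(\zeta\wedge1)\le\mathbf n(\sup|X|>1)+\mu(|x|\le1)<\infty.$$
Also $\zeta<\infty$ $\mathbf n$-a.e., so the concatenation is well defined. The partial sums of the lifetimes form a driftless subordinator with infinite Lévy measure. A fixed $t>0$ is a.s. outside the closed range of such a subordinator [2, Section III.2]. Thus $\mathbb P_b(X_t=0)=0$.

The compensation formula, applied to the excursion straddling $t$, also gives the following fact. Given the past at time $t$, the process continues as $X^0$ from $X_t$ and then as an independent copy of $\mathbb P_b$.

*Entrance gates.* We prove slightly more than (ii).

**Lemma 9.** *Let $\Lambda$ satisfy all the conditions in (E) except possibly (E2). A law with the properties listed in Proposition 4(ii) exists if and only if (E2) holds, and it is then unique.*

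*Proof.* In the time scale of $X$, the sampling times have intensity $|X_t|^{-1}dt$. Call *marks* those at which $X_t\in\mathbb R_j$, where $j=\max J$, and call $\log|X_t|$ the *height* of the mark. Heights lie in a coset $C$ of $\log G$, whose Haar measure we write $du$.

Suppose that the law exists. By the scaling principle, marks accumulate at time $0$ and their heights are unbounded above. Heights tend to $-\infty$ as $t\downarrow0$, so there are record heights below every level. After the first record above any given level, the records form a renewal process with step $H$. Hence $H<\infty$ a.s.

The intensity measure of the record heights is locally finite and invariant under $\log G$, so it equals $\kappa\,du$ for a constant $\kappa$. Decompose according to the last record not exceeding $\ell$. The height of the first mark above $\ell$ then has law
$$\gamma_\ell(f)=\kappa\int_{C\cap(-\infty,\ell]}\mathbb E[f(u+H);\,u+H>\ell]\,du.\tag{5}$$
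Taking $f=1$ shows that $\mathbb EH<\infty$ and determines $\kappa$. The time of this mark tends to $0$ as $\ell\to-\infty$, and afterwards the process is $X^0$. This proves uniqueness.

Now assume (E2), and define probabilities $\gamma_\ell$ by (5). These are the stationary overshoot laws of the renewal process. So if $X^0$ starts at a mark with height law $\gamma_\ell$, its first mark above $\ell'>\ell$ has height law $\gamma_{\ell'}$. Kolmogorov's theorem gives marked processes $X^{(\ell)}$, for integers $\ell\le0$, such that $X^{(\ell)}$ is $X^{(\ell-1)}$ shifted at its first mark above $\ell$. By (2) they never hit $0$. Let $\sigma_\ell$ be the time of the first mark of $X^{(\ell)}$ above $0$. We show that the family $(\sigma_\ell)$ is tight.

Let $\tau_A=\inf\{t:|X_t|>A\}$. We first prove that
$$\sup_{x\in\Lambda}\mathbb E_x\tau_A\le\mathrm{const}\cdot A.\tag{6}$$
By compensation, the expected time spent in $\mathbb R_i$ before $\tau_A$ is at most $\mathbb E\sum e^{S^i_n}$, the sum being stopped before $S^i$ first exceeds $\log A$. The walk $S^i$ is not constant. Otherwise $Y$ would visit only one point of $\mathbb R_i$, hence only one point of $\mathbb R_j$, contrary to (E1).

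Split the sum at the strict ascending ladder epochs. By the duality lemma [12, Section XII.2], a block starting at height $u$ contributes on average
$$e^u\sum_{n\ge0}\big(\mathbb E e^{H^-}\big)^n.$$
Here $H^-\le0$ is the first weak descending ladder height, set to $-\infty$ if it does not exist. The series converges because the walk is not constant. A renewal measure gives uniformly bounded mass to unit intervals, so summing over $u\le\log A$ proves (6).

Next, the ratio of $|X|$ at the first mark after $\tau_A$ to $|X_{\tau_A}|$ has one of two fixed laws. For large $A$ it exceeds $A^{-1/2}$ with probability at least $1/2$. Therefore
$$\mathbb P(\tau_A<\sigma_\ell)\le2\,\gamma_0\big((\tfrac12\log A,\infty)\big),\tag{7}$$
which tends to $0$ as $A\to\infty$, uniformly in $\ell$. Together, (6) and (7) give tightness.

Thus $\sigma_\ell$ increases to a finite limit $\sigma$ as $\ell\to-\infty$. Define $X_t=X^{(\ell)}_{t-(\sigma-\sigma_\ell)}$ for $t\ge\sigma-\sigma_\ell$. Given its starting point, $X^{(\ell)}$ is independent of the part of the path that precedes it. Hence $X$ is Markov for $t>0$. Its law is $G$-invariant because the family $(\gamma_\ell)$ is $G$-covariant. By (7), the supremum of $|X|$ before the first mark above $0$ is finite. Invariance under $G$ then gives $X_t\to0$ as $t\downarrow0$. ∎

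In both cases, the relation between $\mathbb P_b$ and $\mathbb P_{cb}$ follows from uniqueness. ∎

### 3.2. Proof of Theorem 6(i)

By (1), $P_t(x,A)$ is jointly measurable in $(t,x)$. Its resolvent satisfies
$$U_q(cx,cA)=c\,U_{cq}(x,A),\qquad qU_q(x,\cdot)\to\delta_x\ \text{ weakly as }q\to\infty.\tag{8}$$
At $x=0$ the second property follows from the first. Steps 1–4 below use only a Markov resolvent satisfying (8).

**Step 1: closed classes.** Define $K(x,\cdot)=|x|^{-1}U_{1/|x|}(x,\cdot)$ for $x\neq0$, and $K(0,\cdot)=\delta_0$. This Markov kernel commutes with dilations, so it induces a chain on $\{+,-,0\}$. Call a recurrent class $J\subset\{+,-\}$ of this chain a *closed class*.

For $j\in J$, let $G_j$ be the closed subgroup of $(0,\infty)$ generated by the moduli of the points of $\operatorname{supp}K(j,\cdot)\cap\mathbb R_j$. By the resolvent equation, $K(j,\cdot)$ is equivalent to $U_1(j,\cdot)$, and $K^n(j,\cdot)\ll K(j,\cdot)$. So $G_j$ is also the closed group generated by the factors by which the chain returns to $\mathbb R_j$.

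If $J=\{+,-\}$, consider the returns $j\to-j\to j$ and $j\to-j\to-j\to j$. They show that $G_+=G_-$, and that the transitions from one sign to the other lie in a single orbit of this group. Write $G_J$ for the common group.

In all cases, the half-lines of $J$ are partitioned into *minimal sets* $\Lambda$. Each consists of one $G_J$-orbit in each of these half-lines, and $U_1(x,\Lambda)=1$ for $x\in\Lambda$.

**Step 2: the Ray process.** Let $\overline{\mathbb R}=[-\infty,\infty]$. Let $\mathcal R$ be the smallest convex cone that contains $U_qf$ for all $q>0$ and all nonnegative $f\in C(\overline{\mathbb R})$, and is stable under minima and under every $U_q$. The Ray–Knight construction [14] provides the following objects.

- A compact metric space $F$ and a map $\iota:\mathbb R\to F$ with dense image, which identify $C(F)$ with the uniform closure of $\mathcal R-\mathcal R$.
- An extension $\bar U_q$ of the resolvent to $C(F)$.
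- Laws $\mathbb P_z$, $z\in F$, of a càdlàg strong Markov process $Z$ with resolvent $\bar U_q$.

The process $Z$ takes its values in the set of *non-branching* points, those with $\mathbb P_z(Z_0=z)=1$. If stopping times increase strictly to $\sigma<\infty$, then given the strict past, $Z_\sigma$ is distributed as $Z_0$ under $\mathbb P_{Z_{\sigma-}}$.

By (8), $(U_qf)(c\,\cdot)=cU_{cq}(f(c\,\cdot))$. Induction on the construction of $\mathcal R$ gives three facts.

- The cone $\mathcal R$ is invariant under dilations, and $\|g(c\,\cdot)-g\|_\infty\to0$ as $c\to1$ for $g\in\mathcal R$.
- In particular, every $g\in\mathcal R$ is continuous on $\mathbb R^*$.
- Every $g\in\mathcal R$ has limits at $\pm\infty$, and $qU_qg(\pm\infty)=g(\pm\infty)$.

So dilations act continuously on $F$, and $Z$ is self-similar. Moreover $\iota(x)$ converges to points $\infty_\pm$ as $x\to\pm\infty$. By (8), $\iota$ is injective on $\mathbb R^*$ and the points of $\iota(\mathbb R^*)$ are non-branching. We identify $\iota(\mathbb R^*)$ with $\mathbb R^*$.

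Let $F_0$ be the closed set consisting of $\iota(0)$ and all limit points of $\iota(x)$ as $x\to0$. Then $F=\mathbb R^*\cup F_0\cup\{\infty_+,\infty_-\}$.

**Step 3: periodicity at zero.**

**Lemma 10.** *For each sign $j$ there is a nontrivial closed subgroup $\Gamma_j$ of $(0,\infty)$ with the following property. If $z=\lim\iota(c_nj)$ with $c_n\downarrow0$, then $\mathbb P_{cz}=\mathbb P_z$ for $c\in\Gamma_j$. If $j$ belongs to a closed class $J$ with $G_J\ne\{1\}$, one can take $\Gamma_j=G_J$.*

*Proof.* Let $g=U_qf$ with $f\in\mathcal R$. The functions $g(c_n\,\cdot)$ are equicontinuous on $\mathbb R^*$. Along a subsequence they converge pointwise on $\mathbb R$ to a bounded function $\varphi$, continuous on $\mathbb R^*$, and $\varphi(cj)=\bar U_qf(cz)$.

The resolvent equation gives $|Kg(x)-g(x)|\le2\|f\|_\infty|x|$. Since $K$ commutes with dilations, passing to the limit yields
$$K\varphi=\varphi.$$

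Suppose that $j$ lies in a closed class $J$. Optional stopping at the first return to $\mathbb R_j$ gives a convolution equation for $u\mapsto\varphi(je^u)$. By the Choquet–Deny theorem [9], a bounded continuous solution of such an equation is invariant under the support of the convolving probability. Hence $\varphi$ is $G_J$-invariant on $\mathbb R_j$.

If $G_J=\{1\}$, the minimal sets have at most two points. Induction on the construction of $\mathcal R$ then shows that each function in $\mathcal R$ has a limit as $x\to0$ within the half-lines of $J$. So $\varphi$ is constant there, and we take $\Gamma_j=(0,\infty)$.

Finally, suppose that $j$ lies in no closed class. Stop the chain when it reaches $0$, or when it reaches $\mathbb R_{-j}$ if $\{-j\}$ is a closed class. This shows that $\varphi$ is constant on $\mathbb R_j$, or $\Gamma_{-j}$-invariant there.

In all cases $\bar U_q(cz,\cdot)=\bar U_q(z,\cdot)$ for all $q$ and all $c\in\Gamma_j$. ∎

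The point $\iota(0)$ is fixed by all dilations. So for every $z\in F_0$, the law of $Z_0$ under $\mathbb P_z$ is invariant under a nontrivial dilation. Such a probability cannot charge $\mathbb R^*$:
$$\mathbb P_z(Z_0\in\mathbb R^*)=0,\qquad z\in F_0.\tag{9}$$
In particular $F_0\cap\mathbb R^*=\emptyset$. A non-branching point as in Lemma 10 is fixed by $\Gamma_j$.

**Step 4: projection to the line.** Let $h=\bar U_1f_0$, where $f_0(x)=(1+|x|)^{-1}$; more precisely, $h$ is the continuous extension of $U_1f_0$ to $F$. Then $h>0$ on $\iota(\mathbb R)$ and $h(\infty_\pm)=0$. Thus $\mathbb R^*$ is open in $F$ and carries its usual topology.

Define $\pi(z)=z$ on $\mathbb R^*$ and $\pi(z)=0$ elsewhere. Then $\pi$ is continuous on $\{h>0\}$. Also $f\circ\pi\in C(F)$ for $f\in C_c(\mathbb R^*)$.

Let $\partial$ be the set of non-branching $z\in F_0$ with $\bar U_1(z,\iota(\mathbb R))=1$. Start $Z$ from a point of $\iota(\mathbb R)\cup\partial$. Then $Z_t\in\iota(\mathbb R)$ for a.e. $t$, so the nonnegative supermartingale $e^{-t}h(Z_t)$ is positive for a.e. $t$. Hence neither it nor its left limits ever vanish. The zero set of the $1$-excessive function $\bar U_1(\cdot,F\setminus\iota(\mathbb R))$ is absorbing. It follows that $Z$ lives in $\mathbb R^*\cup\partial$ and that
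$$X=\pi(Z)$$
is càdlàg. We write $\mathbb P_x$ for $\mathbb P_{\iota(x)}$.

The process $X$ has resolvent $U_q$ and is strong Markov away from $0$. By (9) and the non-branching of the points of $\mathbb R^*$, it is quasi-left-continuous. Stopped at $0$, it is therefore a self-similar Hunt process, and (LK) applies.

**Step 5: the transition function.** Let $f\in C_c(\mathbb R^*)$. The functions
$$t\mapsto P_tU_qf(x)\qquad\text{and}\qquad t\mapsto\mathbb E_x[\bar U_q(f\circ\pi)(Z_t)]$$
are right-continuous and have the same Laplace transform. So they agree for every $t>0$. Multiplying by $q$ and letting $q\to\infty$ gives $P_tf(x)=\mathbb E_xf(X_t)$.

Now consider $\mathbb E_x\prod_{i=1}^nf_i(X_{t_i})$, where $0<t_1<\dots<t_n$ and each $f_i$ is $1$ or belongs to $C_c(\mathbb R^*)$. If $f_1\in C_c(\mathbb R^*)$, apply the Markov property at $t_1$ on $\{X_{t_1}\neq0\}$. If $f_1=1$, delete $t_1$ and use the Chapman–Kolmogorov equation. By induction on $n$, the expectation is the one prescribed by $(P_t)$. These products determine the finite-dimensional distributions, which proves (i). ∎

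### 3.3. Proof of Theorem 6(ii)

**Step 1: the trap.** Suppose that $Z$ spends positive time at $\iota(0)$ with positive probability. Then $\iota(0)$ is non-branching. By Lebesgue's density theorem, Fubini's theorem and the Markov property,
$$\varepsilon^{-1}\int_0^\varepsilon\mathbf 1_{\{Z_s=\iota(0)\}}\,ds\to1\qquad(\varepsilon\downarrow0)$$
with positive $\mathbb P_0$-probability. By Blumenthal's zero-one law this holds a.s. By scaling, the left side has mean $\mathbb P_0(Z_1=\iota(0))$. Hence $\iota(0)$ is absorbing.

In that case we put $\dagger=\iota(0)$; otherwise $\dagger$ is never used. Set $\mathcal B=\partial\setminus\{\dagger\}$. For a.e. $t$ we have $Z_t\in\mathbb R^*\cup\{\dagger\}$.

**Step 2: the cell of a boundary point.** Fix $b\in\mathcal B$. It is fixed by some dilation $c\neq1$, so the scaling principle applies under $\mathbb P_b$.

The chain $K$ is $X$ observed at exponential time intervals, until it is observed at $0$. It a.s. reaches $0$ or a closed class. By Step 1, the first time at which $Z$ is at $\dagger$ or in a minimal set is therefore finite. By the scaling principle, this time is $0$. Since $b\ne\dagger$, the process enters a minimal set at arbitrarily small times.

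Once in a minimal set $\Lambda$, the process $X$ stays in $\Lambda\cup\{0\}$ and spends no time at $0$. Minimal sets are disjoint, so the same one is entered at all these times. By the zero-one law it is deterministic; call it $\Lambda_b$. Since $X_t\to0$ as $t\downarrow0$, its group $G$ is nontrivial. Thus $\Lambda_b$ is a cell, and $\Lambda_{cb}=c\Lambda_b$.

Every point of $\partial$ visited under $\mathbb P_b$, including $b$, is a limit of points of $\Lambda_b$ that tend to $0$ in $\mathbb R$. By Lemma 10 it is fixed by $G$. So the scaling principle applies to
$$\inf\{t:Z_t\in\partial,\ \operatorname{dist}(Z_t,b)>\varepsilon\}.$$
This time is positive by right-continuity, hence infinite. Therefore $Z$ visits no point of $\partial$ other than $b$.

By the scaling principle and the zero-one law, either $Z$ returns to $b$ immediately, or it never returns.

**Step 3: regular points are recurrent gates.** Suppose that $Z$ returns immediately. The last visit to $b$ is positive, hence infinite. By the Markov property,
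$$\mathbb P_x(T<\infty,\ Z_T=b)=1\tag{10}$$
for $\bar U_1(b,\cdot)$-a.e. $x$. The set of such $x$ is $G$-invariant, and $\bar U_1(b,\cdot)$ charges each $G$-orbit in $\Lambda_b$. So (10) holds on all of $\Lambda_b$.

Let $\mathbf n$ be Itô's excursion measure of $Z$ at $b$ [5]. It is unique up to a factor, is Markov with the semigroup of $X^0$, and satisfies $\mathbf n(\zeta\wedge1)<\infty$. No time is spent at $b$, so $X$ is the concatenation of its excursions.

For $c\in G$, uniqueness shows that $\mathsf D_c$ maps $\mathbf n$ to $\chi(c)\mathbf n$, with $\chi$ multiplicative. The function $t\mapsto\mathbf n(\zeta>t)$ is nonincreasing, tends to $0$ at infinity, and is integrable near $0$. Hence $\chi(c)=c^\beta$ with $0<\beta<1$.

Let $\mu$ be the occupation measure of $\mathbf n$, and let $A\subset\mathbb R^*$ be compact. The excursions that hit $A$ have finite $\mathbf n$-measure, because $X$ is càdlàg. By (10) and scaling, there is $t_0$ such that $\mathbb P_x(T>t_0)\le1/2$ for $x\in A\cap\Lambda_b$. So the expected time spent in $A$ before $T$ is at most $2t_0$, and $\mu(A)<\infty$.

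Scaling gives $\mu(cA)=c^{1-\beta}\mu(A)$ for $c\in G$. By uniqueness of Haar measure, $\mu$ has the form (3), with every $m_j>0$.

Put $\nu=|x|^{-1}\mu$. For a time $s$ in an excursion, define $s'$ by $\int_s^{s'}|X_t|^{-1}dt=u$, when this is possible. The Markov property and a change of variables give, for $f\ge0$,
$$\nu Q_uf=\mathbf n\int f(X_{s'})\,\frac{ds}{|X_s|}\le\mathbf n\int f(X_{s'})\,\frac{ds'}{|X_{s'}|}\le\nu f.$$
By (4), $(\Lambda_b,\beta,m)$ is a recurrent gate. The law of $X$ under $\mathbb P_b$ is the one in Proposition 4(i).

**Step 4: the other points are entrance gates.** Suppose that $Z$ never returns to $b$. As in Step 3, we get $T=\infty$ from every point of $\Lambda_b$. Thus $Y$ is not killed there, and the signs of $J$ communicate.

Both $G$ and the exponential of the group in (E1) equal the smallest closed group $\Gamma$ such that $X$, started at $j$, lies in $j\Gamma$ whenever it lies in $\mathbb R_j$. So (E1) holds. By Lemma 9, $\Lambda_b$ is an entrance gate, and $X$ has the law in Proposition 4(ii).

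The behaviour of $T$ on $\Lambda_b$ distinguishes the two cases. In each case $\Lambda_b$ determines $b$, by (10) or by Lemma 9. Distinct points of $\mathcal B$ therefore have disjoint cells.

**Step 5: the choice of $B$.** On $\{T<\infty\}$ put $B=Z_T$. The strong Markov property of $Z$ shows that the process continues with law $\mathbb P_B$. The rule for $B$ is clear if $\mathcal B$ is empty, and follows from (10) if a cell has been visited. It remains to consider an uncovered half-line $\mathbb R_j$ when the other one is covered.

Suppose that $k^j>0$. Let $A$ be the event that $X$ stays in $\mathbb R_j$ until $T$, and put $W=|X_{T-}|^{-1}Z_T$ on $A$. By scaling, the conditional law $\rho$ of $W$ given $A$ is the same from every point of $\mathbb R_j$. Let $\Phi$ be a bounded functional of the path up to time $s$ that vanishes unless the path has stayed in $\mathbb R_j$. The Markov property at $s$ gives
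$$\mathbb E_x[\Phi\,g(W);A]=\mathbb E_x[\Phi;A]\,\rho(g).$$
So, given $A$, the variable $W$ is independent of the path before $T$. This is the argument of [8, Theorem 4(iii)].

Suppose that $k^j=q^j=0$ and $T<\infty$. Let $\rho$ be the law of $Z_T$ under $\mathbb P_j$. For a bounded continuous $g$, set
$$\varphi(x)=\mathbb E_xg(Z_T)=\int g(|x|w)\,\rho(dw).$$
Then $\varphi(Y_u)$ is a bounded martingale. By the Choquet–Deny theorem, $\varphi$ is invariant under multiplication by $e^{\xi^j_u}$. So $\rho$ has the required invariance, and the martingale is constant. Hence $Z_T$ is independent of the path before $T$.

In the remaining cases $\rho$ is never used, and we take $\rho=\delta_\dagger$.

**Step 6: admissibility.** Let $\rho_0$ be the law of $Z_0$ under $\mathbb P_0$. It is dilation-invariant and carried by $\partial$. If $\dagger$ is used at all, then $\dagger=\iota(0)$, which gives (A1).

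If $T=t$ $\mathbb P_x$-a.s., the Markov property of $X$ at time $t$ gives
$$\int\mathbb P_x(B\in db)\,\mathbb P_b=\int\rho_0(db)\,\mathbb P_b$$
as laws of $X$. Under $\mathbb P_b$ the path determines $b$, since it lies in $\Lambda_b\cup\{0\}$ or vanishes identically. This gives (A2). ∎

### 3.4. Proof of Theorem 6(iii)

The scaling property holds by construction, and it gives measurability in the starting point. Normality follows from the right-continuity of $X^0$. We check the Markov property at a fixed time $t>0$.

On $\{t<T\}$, it follows from the Markov property of $X^0$ and the rule for $B$. In the case $k^j=q^j=0$, we use that $|x|W$ and $|X_t|W$ have the same conditional law.

On $\{t>T,\ B\ne\dagger\}$, we have $X_t\neq0$ a.s., and the property follows from Section 3.1. On $\{t\ge T,\ B=\dagger\}$, it follows from (A1). The same arguments cover the starting point $0$.

It remains to show that, on $\{T=t\}$, the conditional law of $B$ given the past is $\rho_0$. Let $a_j$ be the largest mass of a finite atom of $T$ under $\mathbb P_j$. On $\{s<T\}$, for $s<t$,
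$$\mathbb P_x(T=t\mid\mathcal F_s)\le a_{\operatorname{sgn}X_s}.$$
The Hunt process $X^0$ has no fixed discontinuity, so $\{T=t\}\in\mathcal F_{t-}$ up to a null set. By martingale convergence, on this event the left side tends to $1$ as $s\uparrow t$. Hence $a_{\operatorname{sgn}X_s}=1$ for all rational $s$ close to $t$.

On $\{s<T,\ a_{\operatorname{sgn}X_s}=1\}$, the time $T$ is $\mathcal F_s$-measurable, and $B$ has conditional law $\rho_0$ by (A2). Letting $s\uparrow t$ completes the proof. ∎

### 3.5. Proof of Theorem 7

The converse is a direct verification. For the direct part, the resolvent still satisfies the first relation in (8).

**Step 1: the limit of $qU_q$.** Call $\mathbb R_j$ *charged* if $U_1(x,\mathbb R_j)>0$ for some $x$. Let $E_0$ be the union of $\{0\}$ and the charged half-lines.

If $E_0=\{0\}$, then $P_s(x,\cdot)=\delta_0$ for a.e. $s$. By scaling, $P_s(0,\cdot)=\delta_0$ for all $s$. The Chapman–Kolmogorov equation then gives (a). From now on assume that $E_0\neq\{0\}$.

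Let $\mu_0=\gamma U_1$, where $\gamma$ is a probability equivalent to $dx+\delta_0$. Then $\mu_0$ is carried by $E_0$. It is quasi-invariant under dilations, hence equivalent to Lebesgue measure on each charged half-line.

Since $q\mu_0U_{q+1}\le\mu_0$, the operators $qU_{q+1}$ are contractions of $L^2(\mu_0)$. By the ergodic theorem for pseudo-resolvents [24, Section VIII.4], they converge strongly as $q\to\infty$ to a projection $\Pi$. This projection is positive, contractive and fixes constants. It is therefore a conditional expectation.

For $f\in C(\overline{\mathbb R})$, scaling and the resolvent equation give
$$|qU_qf(cx)-qU_qf(x)|\le\|f(c\,\cdot)-f\|_\infty+2|c-1|\,\|f\|_\infty.$$
So $qU_qf$ converges at every point of $E_0$. This defines a kernel $\Pi(x,\cdot)$ that represents the conditional expectation, commutes with dilations, and has $\Pi(0,\cdot)=\delta_0$.

As for any conditional expectation, $\mu_0(dx)\Pi(x,dy)$ is symmetric, and for a.e. $x$ the measure $\Pi(x,\cdot)$ is carried by the fibre
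$$\{y\in E_0:\Pi(y,\cdot)=\Pi(x,\cdot)\}.$$
Symmetry gives $\Pi(x,\{0\})=0$ for a.e. $x\ne0$. By scaling, these properties hold at every nonzero $x\in E_0$.

No probability on $\mathbb R^*$ is invariant under a nontrivial dilation. So each fibre has at most one point in each half-line. Since the fibres are finite, symmetry also gives $\Pi(x,\{x\})>0$.

If both half-lines are charged and $\Pi$ is the identity, then (8) holds. Section 3.2 then shows that $(P_t)$ is normal, contrary to assumption. After a reflection, there remain two cases:

- $E_0=[0,\infty)$, and $\Pi(y,\cdot)=\delta_y$ for $y\ge0$;
- $E_0=\mathbb R$, and $\Pi(y,\cdot)=\Pi(-ay,\cdot)=L(y,\cdot)$ for $y\geq0$, with $L$ as in (c).

In the first case we put $L(y,\cdot)=\delta_y$.

Letting $q'\to\infty$ in $q'U_{q'}U_q=q'U_qU_{q'}$ gives $\Pi U_q=U_q\Pi=U_q$ on $E_0$. Therefore
$$U_q(x,\cdot)=\widetilde U_qL(y,\cdot),\qquad y\ge0,\ x\in\operatorname{supp}L(y,\cdot),$$
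where $\widetilde U_q$ is a Markov resolvent on $[0,\infty)$ satisfying (8). Make the negative points absorbing for $\widetilde U_q$, and apply Steps 1–4 of Section 3.2. We obtain a process $\widetilde X=\pi(Z)$. Let $\widetilde P_t(y,\cdot)$ be the law of $\widetilde X_t$, and let $\xi$ be the Lévy process in its representation on $(0,\infty)$.

By uniqueness of Laplace transforms and scaling, there is a Lebesgue-null set $\mathcal N\subset(0,\infty)$ such that
$$P_t(x,\cdot)=\widetilde P_tL(y,\cdot),\qquad x\in\operatorname{supp}L(y,\cdot),\tag{11}$$
unless $y>0$ and $t/y\in\mathcal N$. We must remove this exception.

**Step 2: an absolute continuity property.** If $\xi$ is a compound Poisson process, possibly zero, plus a drift $d<0$, put $v_*=-1/d$. Otherwise put $v_*=1$. For $v>0$ let
$$V_u=e^{-\xi_u}(v-I_u),\qquad I_u=\int_0^ue^{\xi_w}dw.$$
We claim that a.s. $V_u\notin\mathcal N\setminus\{v_*\}$ for a.e. $u$. Arguments of the following type are standard for exponential functionals; compare [3].

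If $\xi$ has a Gaussian part, isolate one Gaussian coordinate, in a Cameron–Martin direction that is positive on $(0,u)$ and vanishes at $0$ and $u$. This coordinate does not affect $\xi_u$, and $I_u$ is a function of it with positive derivative.

If $\xi$ has a jump of size greater than $\varepsilon$ in absolute value before $u$, condition on everything except the time of one such jump. This time is uniform and does not affect $\xi_u$. The variable $I_u$ is a monotone Lipschitz function of it, with derivative bounded away from $0$.

In both situations $V_u$ has an absolutely continuous law. In the remaining situation $\xi$ is linear on $[0,u]$, with slope $d$, and $V'=-dV-1$. Then $V$ is identically $v_*$ or has a nonvanishing derivative. The claim follows by Fubini's theorem.

Fix $t>0$. Start from a rational time $s_0<t$ with $\widetilde X_{s_0}>0$. Until the next zero, $(t-s)/\widetilde X_s$ is an absolutely continuous time change of a process $V$ of the above form. Hence, for a.e. $s<t$,
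$$\mathbb P_y\big(\widetilde X_s>0,\ (t-s)/\widetilde X_s\in\mathcal N\setminus\{v_*\}\big)=0.\tag{12}$$

**Step 3: conclusion.** Fix $f\in C_c(\mathbb R^*)$, and put $d_r(z)=LP_rf(z)-\widetilde P_rLf(z)$. For a.e. $s<t$, identity (11) holds at time $s$, and $Z_s=\iota(\widetilde X_s)$ a.s. The Chapman–Kolmogorov equation for $(P_t)$ and the Markov property of $Z$ give
$$P_tf(x)-\widetilde P_tLf(y)=\mathbb E_y\big[d_{t-s}(\widetilde X_s)\big].$$
By (11) and (12), for a.e. $s$ the right side is at most $|d_r(r/v_*)|$ in absolute value, where $r=t-s$.

By scaling, $d_r(r/v_*)$ is the integral of $f(r\,\cdot)$ against a fixed finite signed measure on $\mathbb R$. It tends to $0$ as $r\downarrow0$. So (11) holds for every $t$.

It follows that $LP_t=\widetilde P_tL$. Since $L$ is injective on measures, $(\widetilde P_t)$ is a transition function, and it is normal and self-similar. This gives (c) when $E_0=\mathbb R$.

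When $E_0=[0,\infty)$, the measure $P_s(-1,\cdot)$ is carried by $[0,\infty)$ for a.e. $s$. By the Chapman–Kolmogorov equation this holds for all $s$, which gives (b). ∎

## 4. Examples

### 4.1. Processes that are Brownian motion away from zero

Here $\alpha=2$, $q^\pm=k^\pm=0$, and $\xi^\pm$ is Brownian motion with drift $-1/2$. Thus $\Psi(\beta)=\tfrac12\beta(\beta-1)\,\mathrm{Id}$. The cells are $\mathbb R_+$, $\mathbb R_-$ and $\mathbb R^*$. There are no entrance gates, and recurrent gates exist exactly for $0<\beta\le1$.

Theorem 6 gives the following complete list, in which $\rho_0$ remains to be chosen subject to (A1).

- There is no gate, and the process is absorbed at $0$.
- There is one gate, with cell $\mathbb R^*$. For $\beta=1$ the process is a skew Brownian motion. For $\beta<1$ it jumps out of $0$ according to a multiple of $|x|^{-1-\beta}dx$ on each side.
- There is one gate on each half-line, each with its own exponent. If both exponents are $1$, the process is Brownian motion reflected on the side where it started. It is Markov but not strong Markov.
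- There is a gate on one half-line only. From the other half-line, the process passes to this gate with some fixed probability and is trapped otherwise.

### 4.2. Circles of gates

Make the negative points absorbing. On $\mathbb R_+$ take $\xi^+=0$, $q^+=0$ and $k^+=1$, so that $\Psi(\beta)_{++}=-1$. Fix $r>1$ and $\beta\in(0,\alpha)$, and put $G=\{r^n:n\in\mathbb Z\}$. The triples $(xG,\beta,1)$, $x>0$, form a circle of recurrent gates.

The resulting process waits at $y$ for an exponential time of mean $y^\alpha$. It then jumps to $0$ and re-enters the points $z\in yG$ at rates proportional to $z^{-\beta}$ per unit of local time. It is càdlàg, self-similar and Markov. No choice of $P_t(0,\cdot)$ makes it strong Markov, because it remembers its lattice through every visit to $0$.

If instead $k^+=0$ and $\xi^+$ is a Poisson process, the cells $xe^{\mathbb Z}$ form a circle of entrance gates. With $\rho_0$ uniform on this circle, we obtain a self-similar Markov process that leaves $0$ immediately and violates the zero-one law there.

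### 4.3. Failure in dimension two

Consider the planar process that keeps its modulus $r$ fixed while its angle is a Brownian motion run at speed $r^{-\alpha}$. Choose a function $g$ from the circle to $[1,2]$ with the following properties:

- $g(0)=1$, and $g$ is continuous except at $0$;
- $g=1$ outside a set of density zero at $0$;
- $g=2$ at points accumulating at $0$ from both sides.

Transport the process by the bijection $re^{i\theta}\mapsto g(\theta)re^{i\theta}$. The resulting transition function is self-similar and normal. As the angle first approaches $0$, the modulus oscillates between $r$ and $2r$, also along rational times. So there is no càdlàg version.

Adding constant coordinates gives an example in every dimension $d\ge2$. Thus Theorem 6(i) holds only in dimension one.
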